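# A short proof of the Łuczak–Polcyn rescaling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Polcyn studied 4-graphs with no loose path of length two and 3-graphs with no loose path of length three. In both cases the least possible maximum degree jumps from linear to quadratic at about $n^2/8$ edges, and they described the optimal hypergraphs on both sides of the jump. We give a short proof of these results that uses no outside theorem. The two uniformities are treated separately only in one local lemma. The constants improve slightly.

## 1. The theorem

Throughout, $k\in\{3,4\}$ and $c=k-2$. We write $|H|$ for the number of edges of a $k$-graph $H$ and $\Delta(H)$ for its maximum degree.

A 4-graph is *free* if no two edges share exactly one vertex. A 3-graph is *free* if it has no edges $f,e,g$ with $|f\cap e|=|e\cap g|=1$ and $f\cap g=\emptyset$. Thus "free" means $P^4_2$-free and $P^3_3$-free, respectively. A free $k$-graph is *optimal* if it has the least maximum degree among free $k$-graphs with the same numbers of vertices and edges.

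There are two basic examples.

* A *star* is a $k$-graph whose edges all contain a fixed $c$-set, its *centre*. Its other vertices are *leaves*. For $k=4$ this is the "2-star" of [4]. Vertex-disjoint unions of stars are free.
* A $k$-graph is *thick* if there are disjoint pairs of vertices such that every edge consists of two of the pairs ($k=4$), or of one pair and one unpaired vertex ($k=3$). These are the "subgraphs of a thick clique" and the "quasi-bipartite" 3-graphs of [4]. They are free, since two edges can meet in a single vertex only if that vertex is unpaired, and an edge has at most $4-k$ unpaired vertices.

A thick $k$-graph on $n$ vertices has at most $\mu(n)$ edges, where
$$\mu(n)=\frac{n^2}{8}\quad(k=3),\qquad \mu(n)=\binom{\lfloor n/2\rfloor}{2}\quad(k=4).$$
In both cases $n(n-4)/8\le\mu(n)\le n^2/8$.

**Theorem.**

**(a)** *For every $n\ge4$ there is a free $k$-graph with $n$ vertices and $\lfloor\mu(n)\rfloor$ edges whose maximum degree is at most $\lceil n/2\rceil$ if $k=3$, and equals $\lfloor n/2\rfloor-1$ if $k=4$.*

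*Now let $H$ be a free $k$-graph with $n$ vertices and $m$ edges.*

**(b)** *If $n\ge60$ and $m>\mu(n)$, then $\Delta(H)>m/4$.*

**(c)** *If $n$ is sufficiently large, $H$ is optimal and $\mu(n)-n/5\le m\le\mu(n)$, then $H$ is thick.*

**(d)** *If $n\ge2000$, $H$ is optimal and $m>\mu(n)$, then one can delete at most $125$ edges from $H$ to leave at most four vertex-disjoint stars and some isolated vertices.*

In (b) we have $m/4>n^2/32$ for $k=3$, and $m/4>n^2/32-n/8$ for $k=4$. So the theorem contains Theorems 1 and 2 of [4], together with their refined structural versions in Sections 2 and 3 of that paper.

### Previous work

The theorem is due to Łuczak and Polcyn [4], for large $n$ and with $470$ ($k=4$) and $144$ ($k=3$) in place of $125$. In [5] their result for $k=4$ is quoted with the constant $128$.

Their proof removes a sparse part and classifies, in nine claims, how the remaining edges can intersect a given edge. For $k=4$ it uses an exact Turán number of Keevash, Mubayi and Wilson [3] and several finite checks left to the reader. For $k=3$ it uses a bound of Jackowska, Polcyn and Ruciński [2] for connected free 3-graphs containing a loose triangle, which in turn rests on the Hilton–Milner theorem. Part (d) then takes three successive exchange arguments, which are only sketched for $k=3$.

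Łuczak, Polcyn and Reiher [5] extended the case $k=4$ to higher uniformities. At $k=4$, their general version of (d) allows 28 stars and an unspecified constant. Bohman and Zhu [1] gave a short self-contained proof of the structure of free 3-graphs of minimum degree at least 22, using matching numbers of links. They do not treat $k=4$ or the degree problem, and their threshold is too large to give the constant 144 by the counting below.

### What is new

We keep the plan of [4]: decompose $H$ into a sparse part, a thick part and stars, and then count. The notion of twins, the averaging in (b) and (c), and the idea of comparing $H$ with a union of stars also come from [4]. There are three simplifications.

1. We remove sparse *sets* of vertices, not just vertices of small degree. This disposes of all small exceptional configurations. No Turán numbers are needed, and triangles need no separate treatment.
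2. We replace the classification of intersections by one dichotomy, Lemma 1, which takes two short steps for each $k$. For $k=4$ we find a single twin pair by pigeonhole and let the structure spread from it.
3. We prove (d) by comparing $H$ directly with four stars, for both values of $k$ at once.

## 2. The local lemma

Put $d=7$ if $k=3$, and $d=6$ if $k=4$. Call a $k$-graph *dense* if every nonempty set $X$ of vertices meets more than $d|X|$ edges. In particular, all degrees in a dense $k$-graph exceed $d$.

An edge *splits* a set if it contains some but not all of its vertices. A pair that no edge splits is a *twin pair*, and its vertices are *twins*.

**Lemma 1.** *Every edge of a dense free $k$-graph can be written as $C\cup\{a,b\}$, where $C$ is a $c$-set that no edge splits, and either*

(i) *$\{a,b\}$ is a twin pair, or*

(ii) *every edge meeting $\{a,b\}$ contains $C$.*

### Proof for $k=4$

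Components of a dense 4-graph are dense, so we may assume that the 4-graph is connected. We repeatedly use the fact that two edges which meet share at least two vertices.

*Step 1: there is a twin pair.* Suppose not. By density, some vertex $v$ has degree greater than $4d=24$. Among the triples containing $v$, let $T$ be one that lies in the most edges, say in $t$ edges.

Each pair $\{v,a\}$ lies in at most $3t$ edges. Indeed, some edge $f$ splits the pair, and every edge containing the pair contains one of the other three vertices of $f$. Now fix an edge $e\supset T$. Every edge through $v$ contains one of the three pairs $\{v,a\}\subset e$, and the $t$ edges containing $T$ contain at least two of them. Hence $24<\deg v\le 9t-t$. So there are four edges $T\cup\{x_1\},\dots,T\cup\{x_4\}$.

No edge meets $T$ in exactly one vertex, since it would also have to contain all four $x_i$. For each of the three pairs $T'\subset T$, form the graph of all pairs $p$ outside $T$ such that $T'\cup p$ is an edge. These three graphs have the following properties.

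* Pairs from different graphs intersect, by freeness.
* At least two of the graphs are nonempty, as $T$ contains no twin pair.
* The degrees of $x_i$ in the three graphs sum to $\deg x_i-1$, as every edge through $x_i$ meets $T$.

In particular the graphs together cover all four $x_i$, so we can choose distinct pairs $p,q$ from two different graphs. Then $|p\cup q|=3$, and some $x_i$ lies outside $p\cup q$. Its neighbours in the graph of $p$, in the graph of $q$ and in the third graph lie in $q$, in $p$ and in $p\cap q$, respectively. Thus $\deg x_i\le 1+2+2+1=6$, a contradiction.

*Step 2: if $e=C\cup\{a,b\}$ is an edge and $C$ is a twin pair, then (i) or (ii) holds.* Suppose both fail. As (ii) fails, there is an edge $f=\{a,b,x,y\}$ disjoint from $C$. As (i) fails, some edge $g$ contains, say, $a$ but not $b$. It must meet both $e$ and $f$ again, so we may assume $g=C\cup\{a,x\}$.

Because of $e$ and $g$, an edge disjoint from $C$ contains all or none of $a,b,x$. Because of $f$, every edge through $y$ contains at least one of $a,b,x$. So an edge through $y$ either equals $f$, or consists of $C$, $y$ and one of $a,b,x$. Hence $\deg y\le4$, a contradiction.

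By Step 2, if an edge contains a twin pair, then so does every edge meeting it. By Step 1 and connectivity, every edge contains a twin pair, and Step 2 finishes the proof. ∎

### Proof for $k=3$

We use freeness in the following form.

$(\ast)$ If two edges meet exactly in $\{x\}$, then no edge meets their union exactly in $\{u\}$ with $u\ne x$.

Call $x$ a *joint* of an edge $e$ if some edge meets $e$ exactly in $\{x\}$.

*Step 1: no edge has two joints.* Suppose $f\cap e=\{x\}$ and $g\cap e=\{y\}$ with $x\neq y$. By freeness $f\cap g\ne\emptyset$. Put
$$U=e\cup f\cup g,\qquad X=U\setminus(f\cap g).$$
Then $(|U|,|X|)$ is $(6,5)$ or $(5,3)$, and every pair in $U$ that meets $X$ is split by one of $e,f,g$. Applying $(\ast)$ to $e,f$ and to $e,g$ shows that no edge meets $U$ in exactly one vertex.

More than $7|X|\ge\binom{|U|+1}{3}$ edges meet $X$, so these edges cover two distinct vertices $v,v'\notin U$. Let $h$ be one of these edges containing $v$. Then $h\cap U$ is a pair meeting $X$, so $h$ meets one of $e,f,g$ in exactly one vertex. By $(\ast)$ for these two edges, every edge through $v$ meets $U$. Hence every edge through $v$ consists of $v$ and a pair in $U$. The same holds for $v'$.

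The edges through $v$ give at least eight pairs on at most six vertices. These form neither a star nor a triangle, so two of them are disjoint. Let $A$ be their union. At most $\binom42+1=7$ pairs in $U$ have zero or two vertices in $A$. As $\deg v'\ge8$, some edge through $v'$ meets $A$ in exactly one vertex. This edge avoids $v$, contradicting $(\ast)$.

*Step 2: the dichotomy.* By Step 1, any edge can be written as $e=\{z,a,b\}$, where $a$ and $b$ are not joints of $e$. Thus every edge meeting $\{a,b\}$ has at least two vertices in $e$. Take $C=\{z\}$, and suppose that (i) and (ii) both fail. After exchanging $a$ and $b$ if necessary, there are then edges $\{a,b,p\}$ and $\{a,z,q\}$ with $p,q\notin e$.

Every edge through $a$ other than $e$ has one of these two forms. Since $\deg a\ge8$, we can choose $p\ne q$. Then $a$ is a joint of $\{a,b,p\}$, so $p$ is not. Therefore every edge through $p$ meets $\{a,b\}$, and so has two vertices in $e$. This gives $\deg p\le3$, a contradiction. ∎

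## 3. The decomposition

The following is a version of the decomposition lemmas of [4].

**Lemma 2.** *The vertex set of a free $k$-graph $H$ on $n$ vertices has a partition into sets $R,S,L_1,L_2,\dots$ such that:*

1. *at most $d|R|$ edges meet $R$;*
2. *$H[S]$ is thick;*
3. *the remaining edges form vertex-disjoint stars $Q_1,Q_2,\dots$, where $Q_i$ has leaf set $L_i$ and centre in $S$;*
4. *if $H$ is not thick, then $|S|\le n-c$.*

*Proof.* As long as some nonempty vertex set $X$ meets at most $d|X|$ of the current edges, delete $X$ and those edges. Let $R$ be the set of deleted vertices. Then item 1 holds, and the remaining $k$-graph $G$, which may be empty, is dense. Twins below refer to $G$.

For a vertex $v$ of $G$, let $K(v)$ be the intersection of all edges of $G$ through $v$. As $\deg v>1$, it is a proper subset of each of them. Consider an edge $C\cup\{a,b\}$ written as in Lemma 1.

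* For $v\in C$ we have $K(v)=C$. Indeed, if $a\in K(v)$, say, then $\deg v=1$ in case (i) and $\deg b=1$ in case (ii).
* In case (i), $K(a)=K(b)=\{a,b\}$, since no edge splits $C$.
* In case (ii), $K(a)=C\cup\{a\}$ and $K(b)=C\cup\{b\}$. Twins have the same set $K$, so neither $a$ nor $b$ has a twin.

Let $L$ be the set of vertices $v$ of $G$ that have no twin and satisfy $|K(v)|=k-1$. Let $S$ consist of the other vertices of $G$. By the list above, edges of type (i) lie inside $S$, while edges of type (ii) have $C\subseteq S$ and $a,b\in L$.

The list also shows that twin pairs are disjoint, and that for $k=3$ the vertex of $C$ has no twin. This gives item 2. Partition $L$ according to the value of $K(v)\setminus\{v\}$. This gives item 3, where distinct centres are disjoint because $K(v)=C$ for $v\in C$.

Item 4 needs proof only when $k=4$ and $|S|=n-1$. Then there are no stars, since each has at least two leaves. So $G=H[S]$, and $S$ is a union of twin pairs. An edge $h\not\subseteq S$ would have three vertices in $S$, and so would split a twin pair $Y$. At least seven edges of $G$ contain $Y$, and they are disjoint outside $Y$. One of them would meet $h$ in exactly one vertex. Hence there is no such $h$, and $H$ is thick. ∎

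## 4. Proof of the theorem

### Part (a)

For $k=4$, take $\lfloor n/2\rfloor$ disjoint pairs and all unions of two of them.

For $k=3$, take $j=\lfloor(n+2)/4\rfloor$ disjoint pairs and join each to every unpaired vertex. As $|n-4j|\le2$, the number of edges is
$$j(n-2j)=\frac{n^2-(n-4j)^2}{8}=\Big\lfloor \frac{n^2}8\Big\rfloor .$$
The maximum degree is $\max\{j,n-2j\}\le\lceil n/2\rceil$. ∎

For the other parts, apply Lemma 2 and write $r=|R|$, $s=|S|$, $\ell_i=|L_i|$ and $\Delta=\Delta(H)$. Order the stars so that $\ell_1\ge\ell_2\ge\cdots$. Then
$$n=r+s+\sum_i\ell_i,\qquad m\le dr+\mu(s)+\sum_i|Q_i|,\qquad |Q_i|\le\min\Big\{\Delta,\binom{\ell_i}2\Big\}.\tag{1}$$

### Part (b)

Put $\rho=m/n$, so that $\rho>(n-4)/8\ge d$. Since $m>\mu(n)$, the $k$-graph $H$ is not thick, and hence $s\le n-c$. If $s>0$, then $\mu(s)/s$ is at most $n/8$ for $k=3$ and at most $(n-4)/8$ for $k=4$. In both cases it is less than $\rho$.

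So in (1) the sets $R$ and $S$ contribute fewer than $\rho$ edges per vertex, and some star must have $|Q_i|\ge\rho\ell_i$. Since $|Q_i|\le\binom{\ell_i}2$, we get $\ell_i\ge2\rho+1>n/4$. Therefore
$$\ell_1>n/4\qquad\text{and}\qquad\Delta\ge\rho\ell_i>m/4.\tag{2}$$
This proves (b). ∎

### Part (c)

By (a) and optimality, $\Delta\le n$. Hence $|Q_i|^2\le\Delta\binom{\ell_i}2\le n\ell_i^2$. For large $n$, (1) therefore gives
$$m\le\mu(s)+(n-s)\sqrt n .$$
As $m\ge n^2/8-n$ and $\mu(s)\le ns/8$, this implies $(n-s)(n/8-\sqrt n)\le n$. So $n-s\le8$ for large $n$. If $H$ were not thick, we would have $s\le n-c$, and thus
$$m\le\mu(n-c)+8\sqrt n\le\mu(n)-\frac n4+1+8\sqrt n<\mu(n)-\frac n5,$$
a contradiction. ∎

### Part (d)

If there are fewer than four stars, add empty ones, with no vertices and with $\ell_i=0$. Let $D$ be the number of edges of $H$ outside $Q_1,\dots,Q_4$. We show that $D\le125$. Call the vertices outside these four stars *spare*, and let $w$ be their number.

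*An upper bound on $D$.* The stars $Q_i$ with $i\ge5$ have at most $w\ell_4/2$ edges in total. Also $0\le r\le w$ and $s\le w-r+4c$. Since $dr+(w-r+4c)^2/8$ is convex in $r$, we obtain
$$D\le\frac{w\ell_4}2+E,\qquad\text{where }E=\max\Big\{dw+2c^2,\ \frac{(w+4c)^2}8\Big\}.\tag{3}$$

*The comparison.* Delete the $D$ edges and distribute all spare vertices among the four stars, giving $w_i$ of them to $Q_i$. An empty star uses its first $c$ new vertices as its centre. All other new vertices become leaves. In each star, add all edges that contain the centre and a new leaf.

Put $B(x)=\binom{x-c}2$ for $x\ge c$, and $B(x)=0$ otherwise. Then $Q_i$ gains at least $w_i\ell_4+B(w_i)$ edges. Note that $B(x)\ge(x^2-5x)/2$ for every integer $x\ge0$.

Call the distribution *admissible* if each star that receives a vertex ends with at most $n/4$ leaves. By (2), such a star has at most $n(n-4)/32<m/4<\Delta$ edges. The unchanged stars have at most $\Delta$ edges each, and at most three have exactly $\Delta$, since $4\Delta>m$. So deleting at most three edges leaves a free $k$-graph of maximum degree less than $\Delta$. By optimality it has fewer than $m$ edges. Thus every admissible distribution satisfies
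$$w\ell_4+\sum_{i=1}^4B(w_i)\le D+2.\tag{4}$$

*All spare vertices fit into $Q_4$.* We claim that $\ell_4+w\le n/4$. This is clear if $w=0$, so let $w\ge1$. Hand out the spare vertices one at a time, each to whichever of $Q_2,Q_3,Q_4$ currently has the fewest vertices. Since $\ell_1>n/4$, the receiving star has fewer than $n/4$ vertices beforehand, and so fewer than $n/4$ leaves afterwards. This distribution is therefore admissible.

As $w_2+w_3+w_4=w$, we have $\sum B(w_i)\ge w^2/6-5w/2$. Now (3) and (4) give
$$\frac{w\ell_4}2+\frac{w^2}6-\frac{5w}2\le E+2\le\frac{w^2}8+7w+10 .$$
Dividing by $w$ yields $\ell_4/2+w/24<20$. Hence $\ell_4+w<480\le n/4$, as claimed.

*Conclusion.* By the claim, giving all spare vertices to $Q_4$ is admissible. So (4) gives $w\ell_4\le D+2-B(w)$. Substituting this into (3), we get
$$D\le2E+2-B(w).$$
If $E=(w+4c)^2/8$, the right side is at most
$$\frac{(w+8)^2}4+2-\frac{w^2-5w}2=18+\frac{w(26-w)}4<61 .$$
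If $E=dw+2c^2$, we use the inequality $2dx-\binom x2\le d(2d+1)$, valid for integers $x\ge0$, with $x=\max\{w-c,0\}$. It gives
$$D\le d(2d+1)+2dc+4c^2+2 .$$
This equals $125$ for $k=3$ and $120$ for $k=4$. ∎
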